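# Positive Bending Rigidity of Symmetric Liquid-Liquid Interfaces between Chain Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean bending rigidity κ of a liquid-liquid interface depends on how the interface position is fixed, and for simple van der Waals fluids no choice makes it positive. We determine the largest attainable value, κ\*, in the Scheutjens-Fleer self-consistent field theory of a symmetric interface at coexistence. It is zero for monomers. For dimers, infinite chains, and a most probable length distribution of any mean N > 1, we prove that 0 < κ\* ≤ γb²/3 at every strength of interaction (γ is the tension, b the segment size). For these systems we also prove that the Gaussian rigidity is positive, so it has no sign switch. For monodisperse chains of any length N ≥ 2, κ\* is positive near the critical point, and we obtain κ\*/γ in closed form. At strong segregation, chain ends give a positive κ\* ∝ γR_g²(χN)^(−3/2). Pinning at equal densities gives a negative κ in both limits, contrary to an earlier numerical report.

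---

A liquid-liquid (L/L) interface resists long undulations through its tension $\gamma$. The first correction at shorter wavelengths is set by the mean bending rigidity $\kappa$. If $\kappa$ is positive, it defines a cross-over length $\lambda=\sqrt{\kappa/\gamma}$. The Gaussian rigidity $\bar\kappa$ weighs changes of topology [1].

Molecular theories disagree on the signs. For two immiscible polymers, Matsen pinned the interface where the two densities are equal and found $\kappa<0$ and $\bar\kappa>0$ [2]. Laradji and Desai found a positive $\kappa$ numerically from the capillary modes [3]. For simple fluids $\kappa$ is known to depend on the definition of the interface position [4,5], and in square-gradient and related theories no definition makes it positive [6]. Varadharajan and Leermakers applied Matsen's pinning in the Scheutjens-Fleer self-consistent field (SF-SCF) theory [7]. They reported $\kappa>0$ for all chain lengths, $\kappa\propto\gamma$ near the critical point, and a sign switch of $\bar\kappa$.

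In this letter we treat the model of Ref. [7] analytically and consider all definitions of the interface position together. A positive $\kappa$ does exist, and it comes from chain connectivity. It requires a pinning force that is spread over the interface in a particular way.

We use units $k_BT=b=1$ and write the curvature expansion at coexistence as

$$\gamma(J,K)=\gamma+\tfrac12\kappa J^2+\bar\kappa K+\cdots.\tag{1}$$

A cylinder has $J=1/R$ and $K=0$; a sphere has $J=2/R$ and $K=1/R^2$. Lattice layers are numbered by integers $z$, and the faces between them by half-integers $y$. Per unit area of the surface $z=0$, their volumes and areas are

$$L(z)=1+Jz+K\left(z^2+\tfrac1{12}\right),\qquad A(y)=1+Jy+Ky^2 .$$

Let $\Delta f(y)=f(y+\frac12)-f(y-\frac12)$. The lattice Laplacian is $\nabla^2f=L^{-1}\Delta(A\,\Delta f)$, and the neighbour average is $\langle f\rangle=f+\frac16\nabla^2f$. With $\varphi$ the volume fraction of A, the SF-SCF grand potential [7,8], including the non-local interactions, is

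$$\Omega=F[\varphi]+F[1-\varphi]+\chi\sum_zL\,\varphi\langle1-\varphi\rangle-f_b\sum_zL,\tag{2}$$

$$F[\varphi]=\max_G\sum_zL\Big[\varphi\ln G-\sum_nc_nG_n\Big].\tag{3}$$

Here $G_1=G$ and $G_{n+1}=G\langle G_n\rangle$ are the propagators. The constant $f_b$ is the free energy density of the coexisting phases, which is the minimum over uniform states. Monodisperse chains have $c_n=\delta_{nN}/N$ and demix for $\Delta\chi=\chi-2/N>0$. The choice $c_n=1/[N(N-1)]$ for all $n$ gives the most probable (Flory) distribution, with mean length $N$ in the pure melt.

By a *pinning* we mean smooth, curvature-independent conditions on the profile that the symmetric planar solution $\varphi_0$ satisfies. Examples are the equal-density condition $\varphi(0)=\frac12$ and the integral constraint $\sum_z(\varphi-\frac12)=0$. We exclude definitions that displace the surface by an amount proportional to $J$, since these add an arbitrary multiple of $\gamma$ to $\kappa$.

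Let $T$ be the space of profile changes that a pinning allows to first order. We call the pinning stable if the Hessian $H$ of $\Omega$ is positive on $T$. Every stable pinning gives

$$\bar\kappa=\partial_K\Omega,\qquad \kappa=\kappa_*+\min_{\eta\in T}\,(2r\cdot\eta+\eta\cdot H\eta)\le\kappa_*,\tag{4}$$

where $\kappa_*=\partial_J^2\Omega$ and $r(z)=\partial_J\partial_{\varphi(z)}\Omega$. All derivatives are taken at $\varphi_0$ and $J=K=0$. The bound is attained by the pinning $\sum_zr\,(\varphi-\frac12)=0$. The structure of Eq. (4) is known for simple fluids [4,6,9]. Our contribution is to evaluate it for chains. All derivations are in the supplementary information (SI).

We first give results that hold at every $\chi$ for which an interface exists. For monomers, $\kappa_*=0$, and equal-density pinning gives $\kappa<0$. For dimers, for infinite chains, and for the most probable distribution with any $N>1$,

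$$0<\kappa_*\le\frac{\gamma}{3}.\tag{5}$$

In all of these systems, monomers included,

$$\bar\kappa\ \ge\ \frac\chi6\sum_yy^2(\Delta\varphi_0)^2>0.\tag{6}$$

These inequalities are exact on the lattice. Equation (5) holds because the chain entropy can be written as a maximum of functions linear in $J$, which makes it convex in the curvature. The cross-over length of the optimal pinning is therefore real and at most $b/\sqrt3$.

Next consider monodisperse chains of any fixed length at weak segregation. The profile is a hyperbolic tangent of width $W$, with

$$\gamma\simeq\sqrt{\frac{N^2+3N-1}{18}}\,\Delta\chi^{3/2},\qquad W^2\simeq\frac{2(N^2+3N-1)}{9N^2\,\Delta\chi}.$$

As $\Delta\chi\to0$,

$$\frac{\kappa_*}{\gamma}\to\frac{(N^2-1)(N^2+6N-4)}{72\,N\,(N^2+3N-1)}.\tag{7}$$

Thus $\kappa_*$ is positive for every $N\ge2$ and scales as $\Delta\chi^{3/2}$. The length $\lambda$ equals $b/6$ for dimers and approaches $R_g/\sqrt{12}$ for long chains, where $R_g^2=N/6$. The weight $r$ may be replaced by $\varphi_0'$ at this order. Equal-density pinning (subscript p) behaves differently:

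$$\kappa_{\rm p}\simeq-\frac5{24}\gamma W^2,\qquad\bar\kappa\simeq\frac{\pi^2-6}{12}\gamma W^2.\tag{8}$$

Both of these scale as $\Delta\chi^{1/2}$.

Finally, take $N\to\infty$ at fixed $\chi N$, and then let $\chi N$ be large. Now $W=R_g/\sqrt{\chi N}$. The ground-state approximation gives $\kappa_*=0$ at this scale, so chain ends decide the sign. They gather at the interface and perturb the melt over a distance $R_g$. We find

$$\frac{\kappa_*}{\gamma W^2}\simeq\frac{3C}{2\sqrt{\chi N}},\qquad
\frac{\kappa_{\rm p}}{\gamma W^2}\simeq-\frac12+\frac{3C}{2\sqrt{\chi N}},\qquad
\frac{\bar\kappa}{\gamma W^2}\simeq\frac{\pi^2}{12}-\frac{C}{\sqrt{\chi N}},\tag{9}$$

$$C=\frac{2\ln^22}{\pi}\int_0^\infty\frac{k^2-2+(k^2+2)e^{-k^2}}{k^2\,(k^2-1+e^{-k^2})}\,dk\approx0.30 .\tag{10}$$

The integrand is positive. In this regime the optimal weight is uniform, so the integral constraint attains $\kappa_*$. That constraint describes the fluctuation spectrum of the column-integrated composition [5], whose bulk background is here exponentially small in $\chi N$. The positive rigidity should therefore be accessible to simulation. It exceeds bond-scale contributions of order $\gamma b^2$ when $N^{-1}\ll\chi\ll N^{-1/3}$.

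These results bear on earlier work in three ways.

(i) A positive $\kappa$ proportional to $\gamma$, the central claim of Ref. [7], is realized for $N\geq2$, but not by the pinning used there. With that pinning, $\kappa$ is negative for monomers at all $\chi$ and for every $N$ near the critical point. Equation (6) also excludes the reported sign switch of $\bar\kappa$ for $N=2$ and $N\to\infty$, and the one anticipated for $N=1$. Our planar results agree with Ref. [7]: the density difference is $1.22\sqrt{N\Delta\chi}$, and $\gamma=0.41\,\Delta\chi^{3/2}$ at $N=1$. We have not identified the origin of the disagreement for curved interfaces. The non-local interactions cannot explain it, since they are included in Eq. (2).

(ii) The signs found in Refs. [2] and [3] are compatible. A force applied to a single layer lets the profile relax and lowers $\kappa$ by an amount of order $\gamma W^2$. A suitably distributed force avoids this. At fixed large $N$, $\kappa_*$ rises as $(\chi N-2)^{3/2}$ and eventually falls as $1/\chi N$. This resembles the non-monotonic behaviour reported in Ref. [3].

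(iii) Equation (8) and the $\chi N\to\infty$ terms of Eq. (9) are standard square-gradient values. The non-local free energy of chain ends is due to Semenov, who applied it to planar interfaces [10]. Finite-chain corrections to curvature moduli have also been studied for polymers adsorbed from solution [11]. To our knowledge, Eqs. (5)–(7) and the $(\chi N)^{-1/2}$ terms in Eq. (9) are new.

We have shown that connectivity changes the sign that the bending rigidity can take. Equations (4)–(6) are proved exactly within the mean-field model. Equations (7)–(9) are systematic asymptotic expansions, for which we do not give rigorous remainder bounds. Values of $\lambda$ of order $b$ depend on the lattice, whereas the long-chain limit of Eq. (7) and Eq. (9) do not. For monodisperse chains with $3\le N<\infty$, the signs at intermediate segregation remain unproved.

**References**

[1] W. Helfrich, Z. Naturforsch. C **28**, 693 (1973).
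[2] M. W. Matsen, J. Chem. Phys. **110**, 4658 (1999).
[3] M. Laradji and R. C. Desai, J. Chem. Phys. **108**, 4662 (1998).
[4] A. O. Parry and C. J. Boulter, J. Phys.: Condens. Matter **6**, 7199 (1994).
[5] E. M. Blokhuis, J. Chem. Phys. **130**, 014706 (2009).
[6] A. O. Parry, C. Rascón, and R. Evans, arXiv:1510.00314.
[7] R. Varadharajan and F. A. M. Leermakers, arXiv:1908.02522.
[8] J. M. H. M. Scheutjens and G. J. Fleer, J. Phys. Chem. **83**, 1619 (1979).
[9] E. Chacón and P. Tarazona, J. Phys.: Condens. Matter **28**, 244014 (2016).
[10] A. N. Semenov, J. Phys. II France **6**, 1759 (1996).
[11] K. I. Skau and E. M. Blokhuis, arXiv:cond-mat/0303346.
[12] J. van der Gucht and N. A. M. Besseling, Phys. Rev. E **65**, 051801 (2002).
[13] E. Helfand and Y. Tagami, J. Polym. Sci. B **9**, 741 (1971).

---

# Supplementary information

The first section derives the bound on $\kappa$. The second proves the inequalities that hold at all $\chi$. The last two treat monodisperse chains at weak and strong segregation.

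In the first two sections the layers are $z=-M,\dots,M$, with reflecting boundaries ($\Delta f=0$ on the two outer faces) and $R\gg M$. All sums are then finite, and the inequalities hold for every $M$. The planar solution is non-uniform, with $0<\varphi_0<1$ and $\varphi_0(-z)=1-\varphi_0(z)$.

### The upper bound and the pinning that attains it

The grand potential is invariant under the combined map $z\to-z$, $\varphi\to1-\varphi$, $J\to-J$. Hence $\partial_J\Omega=0$ at $\varphi_0$, and $r$ is even. The planar gradient $\partial\Omega/\partial\varphi(z)$ is odd, so the equal-density multiplier vanishes in the planar state. Thus $\varphi_0$ is a free stationary point.

Put $\varphi=\varphi_0+J\eta+O(J^2)$, and recall that $K=O(J^2)$. By stationarity the $O(J^2)$ part of the profile drops out, leaving

$$\Omega=\gamma+K\,\partial_K\Omega+\tfrac12J^2\left(\partial_J^2\Omega+2r\cdot\eta+\eta\cdot H\eta\right)+O(R^{-3}).$$

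For a stable pinning, the implicit function theorem makes the constrained minimum smooth in $J$ and $K$. Minimizing over $\eta\in T$ gives Eq. (4). The trial value $\eta=0$ shows that $\kappa\le\kappa_*$, with equality exactly when $r$ is orthogonal to $T$. This is the case for $\sum_zr\,(\varphi-\frac12)=0$.

That solution has $\eta=0$, so it also satisfies $\varphi(0)=\frac12$ to first order. Adding this second condition leaves $\kappa=\kappa_*$ unchanged and only shrinks $T$. The bound is therefore attained by a stable pinning whenever equal-density pinning is stable.

We will also need the square-gradient case, $\Omega=\int L\,[\frac12c(\varphi)\varphi'^2+f(\varphi)]\,dz$. Set $t=c\,\varphi_0'^2$ and $\eta=v\,\varphi_0'$. The planar Euler-Lagrange equation gives

$$\gamma=\int t,\qquad\bar\kappa=\int z^2t,\qquad r=-c\,\varphi_0',\qquad\eta\cdot H\eta=\int t\,v'^2.\tag{S1}$$

Translation is the only zero mode of $H$, and $r\cdot\varphi_0'=-\gamma\neq0$, so the single constraint is stable here. For equal-density pinning we minimize $\int(t\,v'^2-2t\,v)$ with $v(0)=0$, which gives

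$$\kappa_{\rm p}-\kappa_*=-2\int_0^\infty\frac{dz}{t(z)}\left[\int_z^\infty t\right]^2.\tag{S2}$$

### Rigidities at all strengths of interaction

Summation by parts gives $\sum Lf\langle h\rangle=\sum Lfh-\frac16\sum A\,\Delta f\,\Delta h$. The interaction term of Eq. (2) is therefore

$$\chi\sum_zL\,\varphi(1-\varphi)+\frac\chi6\sum_yA\,(\Delta\varphi)^2,$$

which is linear in $L$ and $A$. Define the central difference $Df(z)=\frac12[\Delta f(z+\frac12)+\Delta f(z-\frac12)]$. At $J=K=0$,

$$\partial_J\nabla^2f=Df,\qquad\sum(Df)^2=\sum(\Delta f)^2-\tfrac14\sum(\nabla^2f)^2.\tag{S3}$$

The planar operator $\langle\cdot\rangle$ has eigenvalues in $[\frac13,1]$.

*Monomers.* Here $F=\sum L\varphi(\ln\varphi-1)$, so $\Omega$ is linear in $J$ and $\kappa_*=0$. By Eq. (S3), $r=-\frac\chi3D\varphi_0$. If $r$ vanished at all $z\ne0$, recursion from the boundaries would make $\varphi_0$ uniform. So $r$ is not orthogonal to $\{\eta(0)=0\}$, and $\kappa_{\rm p}<0$. Equation (6) follows at once, because the local free energy density is at least $f_b$.

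*A variational form for chains.* For the most probable distribution, the propagator equations close on a single function, as is familiar for equilibrium polymers [12]. Write $c_n=a^2$ and $g=a\sum_nG_n$. Then $g=G(a+\langle g\rangle)$, the density is $g^2/G$, and the number density of chains is $ag$. Define

$$\Psi[g]=\sum_zL\,s(g,\varphi)+\frac16\sum_yA\,(\Delta g)^2,\qquad s=2\varphi\ln g-2ag-g^2.\tag{S4}$$

The quadratic part of $\Psi$ is $-\sum Lg\langle g\rangle$, so $\Psi$ is strictly concave for $g>0$ at weak curvature. Its maximum satisfies

$$\varphi=g\,(a+\langle g\rangle).\tag{S5}$$

Given this maximizer, set $G=g^2/\varphi$. Then $g=G(a+\langle g\rangle)$. Since $G\langle g\rangle<g$, the series $a\sum G_n$ converges to $g$, so $G$ generates the density $\varphi$. The expression in Eq. (3) is concave in $\ln G$, so this $G$ maximizes it. Its value is $\sum L(\varphi\ln G-ag)$. Using Eq. (S5), we obtain

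$$F=\theta\max_g\Psi+\sum_zL\,\ell(\varphi),\tag{S6}$$

with $\theta=1$ and $\ell=\varphi(1-\ln\varphi)$. The limit $a=0$ is the ground-state functional of infinite chains. For dimers, Eq. (3) already has the form (S6), with $g=G$, $a=0$, $\theta=\frac12$ and $\ell=0$.

*The sign of $\kappa_*$.* At fixed $g$, $\Psi$ is linear in $J$. At the planar maximum,

$$\partial_J\partial_g\Psi=-\tfrac13Dg,\qquad-\partial_g^2\Psi=2B,\qquad B=\operatorname{diag}(\varphi/g^2)+\langle\cdot\rangle .$$

Second-order perturbation theory gives $\partial_J^2\max\Psi=\frac1{18}Dg\cdot B^{-1}Dg$. The two species are mirror images and contribute equally, so

$$\kappa_*=\frac\theta9\,Dg\cdot B^{-1}Dg.\tag{S7}$$

By Eq. (S5), $\varphi/g^2\ge\langle g\rangle/g\ge\frac23$. Therefore $B\ge1$. If $Dg$ vanished identically, $g$ and $\varphi_0$ would be uniform. Hence

$$0<\kappa_*\le\frac\theta9\sum(Dg)^2.\tag{S8}$$

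*Bounds on $\gamma$ and $\bar\kappa$.* Let $\omega_L(z)=\partial\Omega/\partial L(z)$ and $\omega_A(y)=\partial\Omega/\partial A(y)$. Because $\Omega$ is homogeneous of degree one in $L$ and $A$,

$$\gamma=\sum\omega_L+\sum\omega_A,\qquad\bar\kappa=\sum\left(z^2+\tfrac1{12}\right)\omega_L+\sum y^2\omega_A.$$

Equation (S6) gives, with $X=\mathrm{A},\mathrm{B}$,

$$\omega_A=\frac\chi6(\Delta\varphi_0)^2+\frac\theta6\sum_X(\Delta g_X)^2,$$

$$\omega_L=\chi\varphi_0(1-\varphi_0)+\sum_X\left[\theta\,s(g_X,\varphi_X)+\ell(\varphi_X)\right]-f_b .$$

If each $s$ is replaced by its maximum over $g$, the last expression becomes the excess free energy density of a uniform state, which is non-negative. Now $\partial_g^2s\le-2$, and Eq. (S5) gives $\partial_gs=\frac13\nabla^2g$. Hence $\max s-s\le\frac14(\partial_gs)^2=\frac1{36}(\nabla^2g)^2$, and

$$\omega_L\ge-\frac\theta{36}\sum_X(\nabla^2g_X)^2.\tag{S9}$$

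Together with Eq. (S3), this yields

$$\gamma\ge\frac\theta3\left[\sum(\Delta g)^2-\tfrac16\sum(\nabla^2g)^2\right]\ge\frac\theta3\sum(Dg)^2.$$

Comparison with Eq. (S8) proves Eq. (5).

By Eq. (S9), Eq. (6) follows if every $g$ satisfies

$$\sum_z\left(z^2+\tfrac1{12}\right)(\nabla^2g)^2\le6\sum_yy^2(\Delta g)^2.\tag{S10}$$

In each layer, let $p$ and $q$ be the values of $\Delta g$ on the faces nearer to and farther from the centre. For any $\tau>0$,

$$(\nabla^2g)^2=(p-q)^2\le(1+\tau)p^2+(1+1/\tau)q^2 .$$

Choose $\tau=\frac15$ at $|z|=1$, $\tau=\frac12$ at $|z|=2$, and $\tau=1$ elsewhere. The coefficients of $(\Delta g)^2$ on the two sides of Eq. (S10) are then:

| Face, $\lvert y\rvert$ | Left side, at most | Right side |
|---|---|---|
| 1/2 | 22/15 | 3/2 |
| 3/2 | 101/8 | 27/2 |
| 5/2 | 365/12 | 75/2 |
| ≥ 7/2 | $4y^2+4/3$ | $6y^2$ |

The left side is smaller in every row, which proves Eq. (6). The proof is unchanged if the term $\frac1{12}$ is omitted from $L$.

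### Monodisperse chains in the weak segregation regime

Let $m=\varphi-\frac12$ and $x=-\nabla^2/6$. The operator $x$ is self-adjoint with weight $L$ and annihilates constants. The quadratic part of $\Omega$ on the curved lattice is therefore exactly

$$\frac12\sum_zL\,m\left[\frac4{S(x)}-2\chi(1-x)\right]m,\qquad S(x)=\frac1N\sum_{i,j=1}^N(1-x)^{|i-j|}.$$

The averages of $|i-j|$ and $(i-j)^2$ are $(N^2-1)/3N$ and $(N^2-1)/6$. Hence $S=N(1-a_1x+b_2x^2+\cdots)$, with

$$a_1=\frac{N^2-1}{3N},\qquad b_2=\frac{(N^2-1)(N-2)}{12N}.$$

To leading order in $\Delta\chi$, the bracket becomes $-2\Delta\chi-k_2\nabla^2+k_4\nabla^4+\cdots$, where

$$k_2=\frac{2(1+a_1)}{3N}=\frac{2(N^2+3N-1)}{9N^2},\qquad k_4=\frac{a_1^2-b_2}{9N}=\frac{(N^2-1)(N^2+6N-4)}{324N^3}.$$

Odd powers of $m$ cancel between the species, and the local quartic term is $4m^4/3N$. The leading profile is thus $m=m_b\tanh(z/W)$, with $m_b^2=3N\Delta\chi/8$ and $W^2=k_2/\Delta\chi$. Its tension is $\gamma=k_2\int m'^2=4k_2m_b^2/3W$.

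Insert $t\propto\operatorname{sech}^4(z/W)$ in Eqs. (S1) and (S2). The required integrals are

$$\int_{-\infty}^\infty u^2\operatorname{sech}^4u\,du=\frac{\pi^2-6}9,\qquad\int_0^1\frac{(1-\sigma)(2+\sigma)^2}{(1+\sigma)^3}\,d\sigma=\frac54,$$

where $\sigma=\tanh(z/W)$. They give Eq. (8), since $\kappa_*$ is of higher order.

To find $\kappa_*$, note that terms of $\Omega$ with at most one Laplacian are linear in $L$ and $A$, so they do not contribute. A term with $n$ factors of $m$ and $j\ge2$ Laplacians contributes $O(m_b^nW^{3-2j})$. Since $m_b^2$ and $W^{-2}$ are both of order $\Delta\chi$, the leading term is $\frac12k_4\sum L(\nabla^2m)^2$. All others are smaller by at least a factor $\Delta\chi$.

On a cylinder, $\nabla^2m=\nabla_0^2m+J\,Dm/L$, where $\nabla_0^2$ is the planar Laplacian. Therefore $\kappa_*\simeq k_4\int m'^2$, and $\kappa_*/\gamma\to k_4/k_2$. This is Eq. (7). As a check, Eq. (S7) for dimers has $B\to2$ and $(Dg)^2\to m'^2/2$. It gives $\kappa_*=\frac1{72}\int m'^2$, in agreement with $k_4=\frac1{72}$.

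Finally, $r=-k_2m'\,[1+O(\Delta\chi)]$. The minimum in Eq. (4) is quadratic in the error of the weight. Using $\varphi_0'$ instead of $r$ thus lowers $\kappa$ by only $O(\gamma W^2\Delta\chi^2)=O(\gamma\,\Delta\chi)$.

### Chain-end effects in the strong segregation regime

For $N\to\infty$ at fixed $\chi N$, lattice effects and non-local interactions are of relative order $1/N$. Equation (3) becomes

$$F=\max_u\left\{-\int\varphi u-\frac1N\int q(N)\right\},\qquad\partial_sq=\tfrac16\nabla^2q-uq,\quad q(0)=1.$$

We first recover Semenov's functional [10]. Put $\psi=\sqrt\varphi$ and $\epsilon=1/\psi-1$. Write $u=\nabla^2\psi/6\psi+U/N$, and pass from $q$ to $q/\psi$. The operator $X=-R_g^2\,\varphi^{-1}\nabla\cdot\varphi\nabla$ is self-adjoint for the product $(f,h)=\int\varphi fh$, and $X1=0$. Exactly,

$$F=\frac16\int(\nabla\psi)^2+\frac1N\max_U\left\{-(1,U)-\left(1+\epsilon,\,e^{-X-U}(1+\epsilon)\right)\right\}.$$

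To second order in $\epsilon$ and $U$, the braces equal

$$-\int(2\psi-\varphi)-(\epsilon,e^{-X}\epsilon)+2\left(\epsilon,\frac{1-e^{-X}}{X}\,U\right)-\left(U,\frac{X-1+e^{-X}}{X^2}\,U\right).$$

Maximizing over $U$ gives

$$F\simeq\frac16\int(\nabla\psi)^2-\frac1N\int(2\psi-\varphi)+\frac1N\left(\epsilon,\Phi(X)\epsilon\right),\qquad\Phi(x)=\frac{1-(1+x)e^{-x}}{x-1+e^{-x}}.\tag{S11}$$

The small parameter is $W/R_g$. On the scale $R_g$, both $\varphi\epsilon$ and $\varphi U$ are surface sources of strength $O(W)$, and each additional source brings a factor $W/R_g$. The expansion fails only in the far tails, $\varphi\lesssim(\chi N)^{-2}$. These contribute at relative order $(\chi N)^{-2}$, up to logarithms.

At leading order, $\Omega$ is the square-gradient functional with $c=1/[12\varphi(1-\varphi)]$ and $f=\chi\varphi(1-\varphi)$. Its solution is [13]

$$\varphi_0=\tfrac12\left[1+\tanh(z/W)\right],\qquad W=(6\chi)^{-1/2},\qquad\gamma=\frac1{6W}.$$

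Here $t\propto\operatorname{sech}^2(z/W)$. Equations (S1) and (S2) give $\bar\kappa=\pi^2\gamma W^2/12$ and $\kappa_{\rm p}-\kappa_*=-\gamma W^2/2$. They also give $r=-1/6W$, which is independent of $z$.

The interaction and the first two terms of Eq. (S11) are linear in $J$ at fixed profile. Only the last term contributes to $\kappa_*$. For each species its source has strength

$$E=\int(\psi-\varphi_0)\,dz=W\int_0^1\frac{d\psi}{1+\psi}=W\ln2.$$

On the scale $R_g$, $X$ becomes $-R_g^2\nabla^2$ in the region occupied by that species, with a reflecting boundary at the interface $\Sigma$. The last term of Eq. (S11) is then $E^2/N$ times the matrix element of $\Phi(-R_g^2\nabla^2)$ between surface delta functions $\delta_\Sigma$. This element is finite because $\Phi(x)\sim1/x$ at large $x$.

To obtain its curvature dependence, start from the resolvent $(p^2-\nabla^2)^{-1}$. Its matrix element per unit area follows from the radial solutions:

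| | Inside | Outside |
|---|---|---|
| Cylinder | $I_0(pR)/[pI_1(pR)]$ | $K_0(pR)/[pK_1(pR)]$ |
| Sphere | $1/(p\coth pR-1/R)$ | $1/(p+1/R)$ |

Adding the two sides and expanding at large $R$ gives, in both geometries,

$$\frac2p+\frac{\frac34J^2-K}{p^3}+\cdots.\tag{S12}$$

For $h(k^2)=1/(p^2+k^2)$,

$$\frac1{p^3}=\frac2\pi\int_0^\infty\frac{h(0)-h(k^2)}{k^2}\,dk .$$

The function $\Phi$ is analytic in a sector containing $[0,\infty)$. Cauchy's formula expresses it as a superposition of such resolvents with $\operatorname{Re}p>0$. So $p^{-3}$ in Eq. (S12) is replaced by $R_gI$, where

$$I=\frac2\pi\int_0^\infty\frac{1-\Phi(k^2)}{k^2}\,dk,\qquad1-\Phi(x)=\frac{x-2+(x+2)e^{-x}}{x-1+e^{-x}}.$$

The last expression is positive for $x>0$, because $\tanh(x/2)<x/2$. Hence $I>0$. Simpson's rule, evaluated by hand, gives $I\approx0.63$.

With $C=I\ln^22$ and $N=6R_g^2$, the chain ends add to $\gamma(J,K)$ the curvature energy

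$$\frac{E^2R_gI}{N}\left(\tfrac34J^2-K\right)=C\,\gamma W^2\,\frac{W}{R_g}\left(\tfrac34J^2-K\right).\tag{S13}$$

The remaining end effects are smaller. Consider the local end term in Eq. (S11), and the part of the last term that is linear in $J$, which is $\pm E^2J/2N$ on the two sides. Each is of relative order $W^2/R_g^2$ compared with the corresponding part of the leading functional. They change $\varphi_0$, $H$ and $r$ only at that order. They therefore affect neither Eq. (S13) nor the minimum in Eq. (4) at order $W/R_g=(\chi N)^{-1/2}$.

Adding Eq. (S13) to the square-gradient values gives Eq. (9). Since $r$ is uniform up to these corrections, the integral constraint attains $\kappa_*$ to leading order.
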